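\documentclass[11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\RP}{\mathbb{R}^{+}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EO}{\widetilde{\mathcal{O}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\st}{\mathfrak{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\Ho}{\mathrm{Hom}}
\newcommand{\Rh}{\mathrm{RHom}}
\newcommand{\Wt}{\overset{\mathrm{W}}{\otimes}}

\newtheorem{teo}{Theorem}[subsection]
\newtheorem{df}[teo]{Definition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{oss}[teo]{Remark}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{es}[teo]{Example}

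\title{\bf SHEAVES ON SITES OF SCALES AND LAPLACE TRANSFORM WITHOUT SUBANALYTICITY}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Laplace isomorphisms for tempered and Whitney holomorphic functions on a complex vector space are known over subanalytic sets. We prove them, in conic and in enhanced form, over arbitrary open sets and for arbitrary growth conditions of H\"ormander type. We work on a site whose objects are growth conditions and whose coverings are countable families with uniform estimates. If one allows only finite coverings, definable in a given expansion of the real field, then the Laplace morphisms are isomorphisms in all dimensions if and only if every definable open subset of $\R$ has finitely many components. In particular this is so for every o-minimal structure.
\end{abstract}

\tableofcontents

\section*{Introduction}
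\addcontentsline{toc}{section}{Introduction}

Let $E$ be a complex vector space of dimension $n$. Kashiwara and Schapira \cite{KS97} proved that the Laplace transform identifies the temperate cohomology, and also the Whitney cohomology, of a conic $\R$-constructible sheaf $F$ on $E$ with that of its shifted Fourier-Sato transform $F^\wedge[n]$ (see also \cite{Be01}). Prelli \cite{Pr11} lifted these results to isomorphisms of conic subanalytic sheaves
$$
\OO^{t\wedge}_{E_{\RP}}[n]\simeq\OO^t_{E^*_{\RP}},\qquad
\OO^{\mathrm{w}\wedge}_{E_{\RP}}[n]\simeq\OO^{\mathrm{w}}_{E^*_{\RP}}.
$$
In the tempered case conicity was later removed by adding a variable, as in \cite{Ta08}. This was done in part by D'Agnolo \cite{DA14}, and in general by Kashiwara and Schapira \cite[Theorem 6.3]{KS16}, using the enhanced sheaves of \cite{DK16}. Dubussy \cite{Du19} made the resulting morphism explicit.

In these works the sets at whose boundary growth is controlled, and the exponents of the weights, are subanalytic. Our aim is to remove this hypothesis. It is not enough to add open sets to the site: the theory of Schwartz functions already breaks down in every o-minimal structure which is not polynomially bounded \cite{Sh20}.

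We therefore take the growth conditions themselves as objects. A \emph{scale} is a nonnegative Lipschitz function $\delta$, decaying at infinity, or a countable family of such functions. A function is tempered on it if it is $O(\delta^{-N})$ for some $N$. The distance to the boundary of an arbitrary open set gives a scale, and so do Gevrey or exponential growth conditions. All scales together form the \emph{uniform site}. Each expansion $\st$ of the real field gives a smaller site, with definable scales and finite coverings. For $\st=\R_{an}$ this is the site of globally subanalytic open sets. We obtain the following results.
\begin{itemize}
\item[(a)] On the uniform site the conic and the enhanced Laplace isomorphisms hold, in the tempered and in the Whitney case, with no tameness assumption (Theorem \ref{laplace}).
\item[(b)] They hold with finite definable coverings whenever each definable open subset of $\R$ has finitely many components (Theorem \ref{laplace}). This includes $\R_{an,\exp}$ and all other o-minimal structures.
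\item[(c)] For every remaining expansion of the real field, the conic tempered Laplace morphism fails to be an isomorphism for $n=1$ (Theorem \ref{converse}).
\end{itemize}
The Whitney case is stated for the cosheaf of flat functions, that is, for the functor $F\mapsto F\Wt\OO_E$ of \cite{KS97}. Prelli's sheaf $\OO^{\mathrm w}$ is the composition of this functor with the duality of constructible sheaves, which we do not extend to scales. We neither use nor prove an inversion formula for arbitrary sheaves on the new sites.\\

The paper is organized in two sections.

Section 1 introduces the sites and the Fourier-Sato transforms. The condition defining a scale is H\"ormander's condition on weights \cite{Ho67}, and the idea of defining coverings by comparing distance functions comes from \cite{GS16}. The main point is that a scale can be covered by scales with connected fibers. In the o-minimal case this is a quantitative counterpart of the theorem of Wilkie \cite{Wi05} used in \cite{Pr11}. It is related to the regular covers of \cite{Pa16,Ou21}, but it concerns an arbitrary definable Lipschitz function and a prescribed projection.

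Section 2 contains the analysis. We show that flat functions form an acyclic cosheaf (see \cite{AG08,Sh20} for the semialgebraic and polynomially bounded cases) and satisfy a relative Poincar\'e lemma. The Laplace isomorphisms then follow from two computations with Koszul complexes. The proof uses neither the Laplace isomorphisms of \cite{KS97,KS16} nor resolution of singularities.

\section{Sheaves on sites of scales}

In this section $X$ is a Euclidean vector space and $\kappa(x)=(2+|x|)^{-1}$. We denote by $\st$ an expansion of the ordered field of real numbers, and ``definable'' means definable in $\st$ with parameters. Our reference for o-minimal structures is \cite{DM96}.

\subsection{Scales}

For functions $\delta,\eps$ from a set to $[0,1/2]$ we write $\delta\prec\eps$ if $\delta^N\le\eps$ for some integer $N\ge1$. We write $\delta\sim\eps$ if $\delta\prec\eps\prec\delta$.

\begin{df}
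A scale on $X$ is a pair $U=(I,\delta)$, where $I$ is an at most countable set and $\delta=(\delta_i)_{i\in I}:I\times X\to[0,1/2]$ satisfies, for some $N\geq 1$ and all $i,x,x'$,
\begin{equation}\label{scale}
\delta_i(x)^N\le\kappa(x),\qquad
|x'-x|\le\delta_i(x)^N\ \Longrightarrow\ \delta_i(x')\ge\delta_i(x)^N.
\end{equation}
A morphism $(I,\delta)\to(J,\eps)$ is a map $a:I\to J$ such that $\delta_i^N\le\eps_{a(i)}$ for some $N$ independent of $i$. A scale is simple if $I$ has one element, and then we set $|U|=\{\delta>0\}$.
\end{df}

Condition \eqref{scale} is invariant under $\sim$. It holds with $N=2$ if every $\delta_i$ is $1$-Lipschitz and $\delta_i\le\kappa$. We call such a scale \emph{normalized}. Every scale is isomorphic to a normalized one, because
$$
\delta_i(x)^N\le\min\bigl(\kappa(x),\ \inf_{x'}(\delta_i(x')+|x-x'|)\bigr)\le\delta_i(x).
$$

\begin{es}
We regard any open set $\Omega\subset X$ as the simple scale
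$$\delta_\Omega=\min(\kappa,\mathrm{dist}(\cdot,X\setminus\Omega)).$$
Other scales are $\exp(-\delta_\Omega^{-s})$ and $\exp(-e^{|x|})$, where $s>0$. The infimum above also shows that every locally bounded function on $\Omega$ is $O(1/\delta)$ for some simple scale with $\{\delta>0\}=\Omega$.
\end{es}

The category of scales has the final object $\kappa$. It has fiber products, given by $(I\times_JI',\min(\delta_i,\delta'_{i'}))$, and finite disjoint unions. We denote by $U\cap\Omega$ the product of a scale and an open set. A morphism $a:(I,\delta)\to(J,\eps)$ will be called \emph{surjective} if
\begin{equation}\label{surj}
\eps_j^N\le\sup_{a(i)=j}\delta_i\quad\text{for some $N$ independent of $j$}.
\end{equation}
Surjective morphisms are stable under composition and base change.

\begin{df}
A covering of $U$ is a finite family $\{U_k\to U\}$ such that $\bigsqcup_kU_k\to U$ is surjective.
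\begin{itemize}
\item[(i)] The uniform site $X_u$ is the category of all scales, with these coverings.
\item[(ii)] The site $X_\st$ is the category of simple definable scales, with these coverings.
\end{itemize}
The letter $\tau$ stands for either $u$ or $\st$.
\end{df}

Thus a covering in $X_u$ may have countably many pieces, subject to uniform estimates, whereas a covering in $X_\st$ has finitely many.

\begin{oss}\label{polbd}
Suppose that $\st$ is o-minimal and polynomially bounded. The \L ojasiewicz inequality \cite[4.14]{DM96}, applied on the one-point compactification of $X$, gives $\delta\sim\delta_{\{\delta>0\}}$ for each definable scale. So $X_\st$ is then the usual site of definable open sets and finite coverings.
\end{oss}

Let $f:X\to Y$ be a polynomial map. The functor
$$f^{-1}(I,\delta)=(I,\min(\kappa,\delta\circ f))$$
preserves \eqref{scale}, since $df$ has polynomial growth. It also preserves finite limits and coverings, so it defines a morphism of sites $f:X_\tau\to Y_\tau$.

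For a projection $p:X\times Y\to X$, this functor has the left adjoint
$$
W=(I,\delta)\longmapsto pW=(I,\ \sup_{y\in Y}\delta_i(x,y)).
$$
Consequently, for a sheaf $F$ on $X_\tau$,
\begin{equation}\label{inverse}
p^{-1}F\text{ is the sheaf associated with }W\mapsto F(pW).
\end{equation}
This operation is what makes scales necessary. It sends the open set $\{0<x<1,\ 0<y<e^{-1/x}\}$ to a scale which is equivalent to $e^{-1/x}$ for small $x>0$.

\begin{df}
Let $\RP$ act on $X=X'\times X''$ by dilations of $X'$. A scale is conic if, for some $N$ and all $i$, $x$ and $\lambda>0$,
\begin{equation}\label{conic}
\delta_i(\lambda\cdot x)^N\le\max(\lambda,\lambda^{-1})^N\,\delta_i(x).
\end{equation}
The conic objects of $X_\tau$, with the same coverings, form the site $X_{\tau,\RP}$.
\end{df}

Condition \eqref{conic} is invariant under $\sim$, and every conic open set satisfies it. Conic scales are stable under finite limits. If $\RP$ acts trivially on $Y$, they are also stable under $p^{-1}$ and under $W\mapsto pW$, so \eqref{inverse} holds on the conic sites.

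\subsection{Coverings with connected fibers}

A function is quasi-concave if its superlevel sets are convex. We say that a scale $(I,\delta)$ on $X\times\R$ has \emph{connected fibers} if each function $\delta_i(x,\cdot)$ is quasi-concave. We say that it is \emph{convex} if each $\delta_i$ is quasi-concave.

\begin{lem}\label{cyl}
Every scale $W$ on $X\times\R$ admits a surjective morphism $V\to W$, where $V$ is a family of functions of the form
\begin{equation}\label{cylinder}
\min\bigl((r-|x-a|)_+,\ (r-|y-b|)_+\bigr).
\end{equation}
In particular $V$ is convex.
\end{lem}

\begin{proof}
Let $W=(J,\eps)$ be normalized. Let $j$ range over $J$ and $(a,b)$ over a countable dense subset of $\{\eps_j>0\}$, and take $r=\eps_j(a,b)/2$. The corresponding functions are at most $\eps_j$, and their supremum is at least $\eps_j/2$.
\end{proof}

\begin{lem}\label{omin}
Let $\st$ be o-minimal and let $\eps$ be a simple normalized definable scale on $X\times\R$. There are $\eta>0$ and finitely many simple normalized definable scales $\delta_c$ with connected fibers such that $\eta\eps\le\max_c\delta_c\le\eps$.
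\end{lem}

\begin{proof}
(i) By cell decomposition there is an integer $\ell$ such that, for every $x$, at most $\ell$ points cut $\R$ into intervals on which $\eps(x,\cdot)$ is monotone.

Let $s>0$. Call $[a,a']$ an \emph{$s$-valley} of a function $f$ if it contains a point $b$ with $f(b)<\min(f(a),f(a'))-s$. Let $L(x,y,s)$ be the largest number of $s$-valleys of $\eps(x,\cdot)$ with disjoint interiors contained in $(-\infty,y]$. Define $R(x,y,s)$ in the same way with $[y,\infty)$. Each valley has a cutting point in its interior, so $L,R\le\ell$.

Put $s_k=2^{-k-2}$ and $\eta=s_{\ell+1}/4$. If $\omega=(x,y)$ and $\eps(\omega)>0$, set
$$L_k(\omega)=L(x,y,s_k\eps(\omega)),\qquad R_k(\omega)=R(x,y,s_k\eps(\omega)).$$
The \emph{color} of $\omega$ is the sequence $(L_k(\omega),R_k(\omega))_{0\le k\le\ell+1}$. There are finitely many colors, and the points of a given color form a definable set.

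(ii) Let $\omega=(x,y)$ and $\omega'=(x',y')$ have the same color. Assume that $m=\eps(\omega)\ge m'=\eps(\omega')$ and $|x-x'|\le2\eta m$. We claim that
\begin{equation}\label{claim}
\eps(x',\cdot)\ge m'/2\quad\text{between $y$ and $y'$}.
\end{equation}
Suppose not, and suppose that $y<y'$. Since $\eps(x',y)\ge3m'/4$, the interval $[y,y']$ is an $(m'/4)$-valley of $\eps(x',\cdot)$. For $0\le k\le\ell$, every $s_km$-valley of $\eps(x,\cdot)$ is an $(s_k-4\eta)m$-valley of $\eps(x',\cdot)$, and $(s_k-4\eta)m\ge s_{k+1}m'$. Hence
$$L_{k+1}(\omega')\ge L_k(\omega)+1=L_k(\omega')+1.$$
This gives $L_{\ell+1}(\omega')>\ell$, a contradiction. If $y>y'$ we use $R$ in place of $L$.

(iii) For each color $c$ which occurs, set
\begin{align*}
\beta_c(x,y)&=\sup\{(\eta\eps(\omega)-|\omega-(x,y)|)_+\,;\ \omega\text{ has color }c\},\\
\delta_c(x,y)&=\min\bigl(\sup_{a\le y}\beta_c(x,a),\ \sup_{a\ge y}\beta_c(x,a)\bigr).
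\end{align*}
The function $\delta_c$ is definable, $1$-Lipschitz and quasi-concave in $y$. Moreover $\max_c\delta_c\ge\max_c\beta_c\ge\eta\eps$. It remains to show that $\delta_c\le\eps$.

Let $\delta_c(x_0,y_0)>v>0$. Then $y_0$ lies between two numbers $a,a'$ for which there are points $\omega=(x,y)$ and $\omega'=(x',y')$ of color $c$ with
$$|\omega-(x_0,a)|<\eta m-v,\qquad|\omega'-(x_0,a')|<\eta m'-v.$$
Here $m=\eps(\omega)$ and $m'=\eps(\omega')$, and we choose the labels so that $m\ge m'$. By \eqref{claim}, $\eps(x_0,\cdot)\ge m'/2-\eta m'$ between $y$ and $y'$. By the Lipschitz property, $\eps(x_0,\cdot)\ge(1-\eta)m'$ between $a$ and $y$, and between $y'$ and $a'$. One of these three segments contains $y_0$. Therefore $\eps(x_0,y_0)\ge\eta m'>v$.
\end{proof}

\begin{df}
The structure $\st$ is tame if every definable open subset of $\R$ has finitely many connected components.
\end{df}

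Miller and Speissegger \cite{MS99} proved that if $\st$ is tame, then the structure generated by all its definable open sets is o-minimal. A normalized scale has closed graph, so Lemma \ref{omin} holds for tame $\st$.

\begin{prop}\label{basis}
Let $\tau$ be $u$ or a tame structure. Every object of $(X\times\R)_\tau$ has a covering by objects with connected fibers. The same holds in $(X\times\R)_{\tau,\RP}$ when $\RP$ acts trivially on the last factor.
\end{prop}

\begin{proof}
The first assertion follows from Lemmas \ref{cyl} and \ref{omin}. For the second, write points as $(v,y)$, with $v\in X'$ and $y\in X''\times\R$. With any scale $\delta$ we associate two conic scales,
$$
\delta'(v,y)=\min\bigl(|v|,\kappa(v),\delta(v/|v|,y)\bigr),\qquad
\delta''(v,y)=\min\bigl(\kappa(v),\delta(0,y)\bigr),
$$
where $\delta'(0,y)=0$. Both operations preserve definability, coverings and connectedness of fibers. So it suffices to check that $\eps\sim\max(\eps',\eps'')$ when $\eps$ is conic and normalized.

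By \eqref{conic}, $\eps'\sim\min(|v|,\eps)$. If $\eps(0,y)>0$ and $\lambda=\kappa(v)\eps(0,y)/2$, then $\eps(\lambda v,y)\ge\eps(0,y)/2$, so \eqref{conic} also gives $\eps''\prec\eps$. Finally $\eps(v,y)\le|v|+\eps(0,y)$, whence $\eps\prec\max(\eps',\eps'')$.
\end{proof}

\subsection{Fourier-Sato transformations}

Let $E=\CC^n$ have coordinates $z$, and let $w$ be the dual coordinates on $E^*$. On $E\times E^*$ we set
$$g=\langle z,w\rangle,\qquad h=\mathrm{Re}\,g,\qquad P=\{h\ge0\},\qquad Q=\{h<0\}.$$
Let $\RP$ act on $E$ and $E^*$ by dilations, and on $E\times E^*$ by dilations of $E$. The projections give morphisms of sites
$$E_{\tau,\RP}\xleftarrow{\ p_1\ }(E\times E^*)_{\tau,\RP}\xrightarrow{\ p_2\ }E^*_{\tau,\RP}.$$
For a sheaf $F$ on the product, $\Gamma_PF(W)$ is the kernel of $F(W)\to F(W\cap Q)$. We also consider
$$(E\times\R)_\tau\xleftarrow{\ q_1\ }(E\times E^*\times\R)_\tau\xrightarrow{\ q_2\ }(E^*\times\R)_\tau,$$
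where $q_1(z,w,t)=(z,t-h(z,w))$ and $q_2(z,w,t)=(w,t)$.

\begin{df}
The Fourier-Sato transform of $F\in D^+(\CC_{E_{\tau,\RP}})$ and the enhanced Fourier-Sato transform of $G\in D^+(\CC_{(E\times\R)_\tau})$ are
$$F^\wedge=Rp_{2*}\RG_P\,p_1^{-1}F,\qquad G^\curlywedge=Rq_{2*}\,q_1^{-1}G.$$
\end{df}

The first formula is that of \cite[\S3.7]{KS90} and \cite{Pr11}. The second is the transform of \cite{Ta08,KS16}, written with the ordinary direct image.

\section{Laplace transform}

\subsection{Flat functions and tempered distributions}

\begin{df}
Let $U=(I,\delta)$ be a scale on $X$. We denote by $\Sc(U)$ the Fr\'echet space of families $f=(f_i)_{i\in I}$ of $C^\infty$ functions on $X$ such that, for every $M\ge1$,
$$
\|f\|_M=\sum_{i\in I}\inf\{c\ge0\,;\ |\partial^\alpha f_i|\le c\,\delta_i^M\text{ on $X$ for }|\alpha|\le M\}<\infty.
$$
A morphism $a$ acts by $(a_*f)_j=\sum_{a(i)=j}f_i$.
\end{df}

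Let $\Omega$ be open. By Taylor's formula,
\begin{equation}\label{flat}
\Sc(U\cap\Omega)=\{f\in\Sc(U)\,;\ \partial^\alpha f_i=0\text{ on }X\setminus\Omega\text{ for all }i,\alpha\},
\end{equation}
a closed subspace of $\Sc(U)$. In particular $\Sc(\Omega)$ is the space of Schwartz functions which are flat outside $\Omega$. For subanalytic $\Omega$ it is the space $\CC_\Omega\Wt\mathcal C^\infty_X$ of \cite{KS97}.

\begin{prop}\label{cech}
If $V\to U$ is surjective, then the \v Cech complex
$$\cdots\to\Sc(V\times_UV)\to\Sc(V)\to\Sc(U)\to0$$
has a continuous contracting homotopy.
\end{prop}

\begin{proof}
Let $a:V=(I,\delta)\to U=(J,\eps)$, with both scales normalized and with $N$ as in \eqref{surj}. Put $m=\dim X$. Fix $M\ge N+2$ so large that all the functions $\eps_j^M$ are $\frac1{10}$-Lipschitz.

For each $j$ take a Whitney partition of unity $(\phi_\nu)$ on $\{\eps_j>0\}$, as in \cite[Theorem 1.4.10]{Ho83}. The function $\phi_\nu$ is supported in a ball $B_\nu$ with center $x_\nu$ and radius $r_\nu=\eps_j(x_\nu)^M$. The multiplicity of the family $(B_\nu)$ and the numbers $r_\nu^{|\alpha|}\sup|\partial^\alpha\phi_\nu|$ are bounded in terms of $m$ and $\alpha$ only. On $B_\nu$ the ratio $\eps_j/\eps_j(x_\nu)$ lies in $[1/2,2]$, and $r_\nu\le\kappa$. Thus
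$$\sum_\nu r_\nu^{2m+1}\le C\int_X\kappa^{m+1}<\infty.$$
Choose $i(\nu)\in a^{-1}(j)$ with $\delta_{i(\nu)}(x_\nu)\ge\eps_j(x_\nu)^{N+1}$. Then $\delta_{i(\nu)}\ge\eps_j(x_\nu)^{N+2}$ on $B_\nu$. Set $\chi_i=\sum_{i(\nu)=i}\phi_\nu$. On $\{\eps_j>0\}$ we have $\sum_{a(i)=j}\chi_i=1$, and
$$
\delta_i\ge\eps_j^{2N+4}\ \text{ on }\mathrm{supp}\,\chi_i,\qquad
\sum_{a(i)=j}\sup\,\eps_j^{M(|\alpha|+2m+1)}|\partial^\alpha\chi_i|\le C_\alpha,
$$
where $C_\alpha$ does not depend on $j$. These estimates show that $(sf)_{i\,i_0\dots i_k}=\chi_if_{i_0\dots i_k}$, extended by zero, defines a continuous operator on the complex. On $\Sc(U)$ the formula reads $(sf)_i=\chi_if_{a(i)}$. The usual computation gives $\partial s+s\partial=\mathrm{id}$.
\end{proof}

We treat the tempered and Whitney cases together. Fix a contravariant $\CC$-linear functor $T$ from Fr\'echet spaces to vector spaces which preserves short exact sequences. Exactness is meant algebraically, the maps being continuous. Since kernels are closed, $T$ preserves exact complexes, and hence quasi-isomorphisms. We set
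$$\F_X(U)=T(\Sc(U)),$$
and we omit $X$ when it is clear. A differential operator with polynomial coefficients acts on $\F$ by $T$ applied to its formal transpose.

\begin{cor}\label{acyclic}
On each of the sites $X_\tau$ and $X_{\tau,\RP}$, the presheaf $\F$ is a sheaf and $H^k(U;\F)=0$ for all $U$ and all $k>0$. For a scale $W$ on $E\times E^*$,
$$\RG(W;\RG_P\F)\simeq\Gamma_P\F(W)=T\bigl(\Sc(W)/\Sc(W\cap Q)\bigr).$$
\end{cor}

\begin{proof}
By Proposition \ref{cech}, the augmented \v Cech complex of $\F$ is exact for every covering. Cartan's criterion gives the first assertion. The second then follows from \eqref{flat}.
\end{proof}

For commuting operators $\nabla_1,\dots,\nabla_r$ on an object $A$, let $K(A;\nabla_1,\dots,\nabla_r)$ be the Koszul complex, placed in degrees $0,\dots,r$. We write $\dbar_z$ for the list $(\partial/\partial\overline z_j)_j$, and similarly for other lists of $n$ operators.

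\begin{df}
On $E_\tau$ and on $(E\times\R)_\tau$ respectively, we set
$$\OO^T_E=K(\F_E;\dbar_z),\qquad\EO^T_E=K(\F_{E\times\R};\dbar_z,\partial_t-1).$$
The restriction of $\OO^T_E$ to $E_{\tau,\RP}$ is denoted by $\OO^T_{E_{\RP}}$.
\end{df}

\begin{es}\label{cases}
(i) The tempered case. Let $T$ be the continuous dual, which is exact by the Hahn-Banach and open mapping theorems. Then $\F(\Omega)$ consists of the distributions on $\Omega$ which extend to tempered distributions on $X$. We write $\OO^t$ for $\OO^T$. For $\st=\R_{an}$, the complex $\OO^t_{E_{\RP}}$ is that of \cite{Pr11}, and $\EO^t_E$ represents, up to a shift, the enhanced holomorphic functions of \cite{DK16,KS16}.

(ii) The Whitney case. Let $T=\Ho_\CC(\cdot,B)$ be the space of all linear maps to a vector space $B$. Then
$$H^k(U;\OO^T_E)\simeq\Ho_\CC\bigl(H^{n-k}K(\Sc(U);\dbar_z),B\bigr).$$
By the Yoneda lemma, an isomorphism between such groups which is natural in $B$ is the same as an isomorphism between the Whitney cohomology groups themselves.
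\end{es}

\subsection{Inverse images for projections}

\begin{lem}\label{poincare}
Let $W$ be a scale on $X\times\R$ and let $p$ be the projection to $X$. Integration in the last variable $y$ defines a continuous surjection $\Sc(W)\to\Sc(pW)$. If $W$ has connected fibers, then the sequence
$$0\to\Sc(W)\xrightarrow{\ \partial_y\ }\Sc(W)\xrightarrow{\ \int dy\ }\Sc(pW)\to0$$
is exact.
\end{lem}

\begin{proof}
(i) Let $W=(I,\delta)$. Replacing $\delta$ by a power, we may assume that $\delta\le\kappa$. For $f\in\Sc(W)$ and any $\alpha,M$, we have $|\partial^\alpha f_i|\le c_i\delta_i^M(2+|y|)^{-2}$, with $\sum c_i$ bounded by a seminorm of $f$. Hence
\begin{equation}\label{tail}
\int_{\{y\,;\ \delta_i(x,y)\le r\}}|\partial^\alpha f_i(x,y)|\,dy\le c_i\,r^M.
\end{equation}
Taking $r=\sup_y\delta_i(x,y)$ shows that integration is well defined and continuous.

(ii) Let $V\to W$ be as in Lemma \ref{cyl}. Then $pV\to pW$ is surjective, and so is $\Sc(pV)\to\Sc(pW)$, by Proposition \ref{cech}. It is therefore enough to prove surjectivity for $V$.

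Choose $\rho\in C^\infty_c((-1/2,1/2))$ of integral $1$. On the piece \eqref{cylinder}, lift $f(x)$ to $f(x)r^{-1}\rho((y-b)/r)$. On the support of this lift, \eqref{cylinder} is at least $\frac12(r-|x-a|)_+$. The negative powers of $r$ produced by differentiation are absorbed by powers of $(r-|x-a|)_+\le r$. So the lift maps $\Sc(pV)$ to $\Sc(V)$.

(iii) Clearly $\partial_y$ is injective. Suppose that $W$ has connected fibers and that $\int f\,dy=0$. Set
$$G_i(x,y)=\int_{-\infty}^yf_i(x,y')\,dy'=-\int_y^\infty f_i(x,y')\,dy'.$$
By quasi-concavity, $\delta_i(x,\cdot)\le\delta_i(x,y)$ on at least one of the two half-lines. Thus \eqref{tail} gives $|\partial_x^\alpha G_i|\le c_i\delta_i^M$. The other derivatives of $G_i$ are derivatives of $f_i$. Hence $G\in\Sc(W)$.
\end{proof}

Let now $p:X\times\R^k\to X$ be the projection. By \eqref{inverse}, applying $T$ to integration defines a morphism
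\begin{equation}\label{pull}
p^{-1}\F_X\to K(\F_{X\times\R^k};\partial_{y_1},\dots,\partial_{y_k}).
\end{equation}
It exists for every $\tau$, and also on the conic sites when $\RP$ acts trivially on $\R^k$. It commutes with polynomial differential operators on $X$.

\begin{prop}\label{pullback}
If $\tau$ is $u$ or a tame structure, then \eqref{pull} is a quasi-isomorphism, on $(X\times\R^k)_\tau$ and on $(X\times\R^k)_{\tau,\RP}$.
\end{prop}

\begin{proof}
Inverse images are exact, so by induction we may assume that $k=1$. By Lemma \ref{poincare}, the complex of presheaves
$$0\to\F_X(pW)\to\F(W)\xrightarrow{\partial_y}\F(W)\to0$$
is exact on objects $W$ with connected fibers. By Proposition \ref{basis}, it becomes exact after sheafification.
\end{proof}

\subsection{The Weyl algebra and the Laplace kernel}

On $E\times E^*$ we consider the complexes
$$\K=K(\F;\dbar_z,\partial_w,\dbar_w),\qquad\LL=K(\F;\dbar_z,\partial_w+z,\dbar_w).$$
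Adding the operator $\partial_t-1$ gives complexes $\widetilde\K$ and $\widetilde\LL$ on $E\times E^*\times\R$.

Let $D(E)$ be the Weyl algebra of $E$. Its generators $(z_j,\partial_{z_j})$ act on $\OO^T_E$ and on $\K$ in the obvious way. We let them act on $\LL$ by $(z_j,\partial_{z_j}+w_j)$ and on $\OO^T_{E^*}$ by $(-\partial_{w_j},w_j)$. The same conventions apply with the variable $t$. The two lemmas of this subsection hold for every $\tau$.

\begin{lem}\label{kernel}
The complexes of presheaves $p_{2*}\LL[n]$ and $\OO^T_{E^*}$ are connected by $D(E)$-linear quasi-isomorphisms. So are $q_{2*}\widetilde\LL[n]$ and $\EO^T_{E^*}$.
\end{lem}

\begin{proof}
(i) The sequence
$$0\to\Sc(\CC)\xrightarrow{\ \dbar\ }\Sc(\CC)\to\CC^\N\to0,\qquad f\mapsto\Bigl(\int z^kf\Bigr)_{k\in\N},$$
is exact. Indeed, the Fourier transform with kernel $e^{z\zeta-\overline z\overline\zeta}$ turns the two maps into multiplication by $\overline\zeta$ and $f\mapsto(\partial_\zeta^kf(0))_k$. The latter is onto by Borel's lemma. A function in its kernel has a Taylor series divisible by $\overline\zeta$. By Borel's lemma again, it is the sum of a multiple of $\overline\zeta$ and of a function flat at $0$, and the flat function is also divisible by $\overline\zeta$.

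The spaces in this sequence are nuclear. It therefore remains exact after completed tensor product with any Fr\'echet space $A$. By induction on $n$, the moments $f\mapsto(\int z^\alpha f)_\alpha$ give a quasi-isomorphism
\begin{equation}\label{moments}
K(\Sc(E;A);\dbar_z)[n]\to A^{\N^n},
\end{equation}
where $\Sc(E;A)$ denotes the $A$-valued Schwartz functions.

(ii) Let $U=(I,\delta)$ be a scale on $E^*$ and take $A=\Sc(U)$. The scale $p_2^{-1}U$ is equivalent to $\kappa(z)\delta_i(w)$. By Sobolev's inequality, the supremum over $z$ in its seminorms may be replaced by an integral, which commutes with the sum over $i$. Hence $\Sc(p_2^{-1}U)=\Sc(E;A)$.

The transpose of $\partial_{w_j}+z_j$ acts on moments by
$$(a_\alpha)_\alpha\mapsto(a_{\alpha+e_j}-\partial_{w_j}a_\alpha)_\alpha.$$
Solving these recursions one index at a time, we see that the Koszul complex of these $n$ operators on $A^{\N^n}$ is a right resolution of $A$, through the map
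\begin{equation}\label{jets}
A\to A^{\N^n},\qquad a\mapsto(\partial_w^\alpha a)_\alpha.
\end{equation}
The maps \eqref{moments} and \eqref{jets} commute with $\dbar_w$ and are natural in $U$. Applying $T$ gives quasi-isomorphisms
$$\LL(p_2^{-1}U)\longleftarrow K\bigl(T(A^{\N^n});\partial_w+z,\dbar_w\bigr)\longrightarrow\OO^T_{E^*}(U)[-n].$$

The transposes of $z_j$ and of $\partial_{z_j}+w_j$ send $(a_\alpha)$ to $(a_{\alpha+e_j})$ and to $(\alpha_ja_{\alpha-e_j}+w_ja_\alpha)$. Under \eqref{jets} they restrict to $\partial_{w_j}$ and $w_j$, which proves $D(E)$-linearity. For a scale on $E^*\times\R$ the proof is the same, since all these maps commute with $\partial_t$.
\end{proof}

Choose $\psi\in C^\infty(\R)$ equal to $0$ on $(-\infty,-2]$ and to $1$ on $[-1,\infty)$. All derivatives of $\psi(h)e^{-g}$ have polynomial growth. For a scale $W$ on $E\times E^*$, multiplication by this function gives a map
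$$\mu:\Sc(W)\to\Sc(W)/\Sc(W\cap Q),$$
which does not depend on $\psi$. For each constant vector field $\xi$ we have $\xi\circ\mu=\mu\circ(\xi-\xi(g))$. So $T(\mu)$ is a $D(E)$-linear morphism of complexes
$$e^{-g}:\Gamma_P\K\to\LL.$$

\begin{lem}\label{exp}
Let $U$ be a conic scale on $E^*$ and let $W=p_2^{-1}U$. Then $e^{-g}:\Gamma_P\K(W)\to\LL(W)$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
(i) Write $W=(I,\eps)$. Since $U$ is conic, there is $N$ such that
\begin{equation}\label{wconic}
\eps_i(z,\lambda w)^N\le\max(\lambda,\lambda^{-1})^N\eps_i(z,w).
\end{equation}
Set
$$\Sc=\Sc(W),\qquad\Sc_-=\Sc(W\cap Q),\qquad\Sc_+=\{f\in\Sc\,;\ \psi(h)e^gf\in\Sc\}.$$
The space $\Sc_+$ contains every element of $\Sc$ supported in $\{h\le2\}$. By \eqref{flat} the kernel of $\mu$ is $\Sc_-$, and its cokernel is $\Sc/\Sc_+$.

It suffices to prove that $\mu$ is a quasi-isomorphism between the Koszul complexes formed before applying $T$. For this it is enough that two de Rham complexes in the real variables of $E^*$ be exact: that of $\Sc_-$, with differential $d_w-d_wg\wedge$, and that of $\Sc/\Sc_+$, with differential $d_w$.

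Let $\theta$ be the Euler vector field of $E^*$, so that $\theta g=g$. By Cartan's formula, the endomorphisms of these complexes given on $k$-forms by $\theta+k-g$ and by $\theta+k$ are homotopic to zero. We shall prove that they are bijective.

(ii) For $f\in\Sc_-$ set
$$G_-f(z,w)=\int_0^1\lambda^{k-1}e^{(1-\lambda)g}f(z,\lambda w)\,d\lambda.$$
This vanishes on $P$. Since $h$ is a nondegenerate indefinite quadratic form, $\delta_Q\sim\min(\kappa,|h|)$ on $Q$. Fix $M$ and put $M'=NM+1$. On $Q$, any given derivative of $f_i$ is bounded by $c_i\eps_i^{NM}\min(1,|h|)^{M'}$, with $\sum c_i<\infty$. For $0<\lambda\le1$ we have
$$\lambda^{-M'}\min(1,\lambda|h|)^{M'}e^{-(1-\lambda)|h|}\le C\min(1,|h|)^{M'},$$
as one sees by separating the cases $\lambda\le1/2$ and $\lambda\ge1/2$. Together with \eqref{wconic}, this gives on $Q$
$$\bigl|e^{(1-\lambda)g}(\partial^\alpha f_i)(z,\lambda w)\bigr|\le Cc_i\,\lambda\,\eps_i(z,w)^M\min(1,|h|)^{M'}.$$
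Differentiating the integral only introduces polynomial factors, which are absorbed by powers of $\eps_i$. Thus $G_-f\in\Sc_-$. Integrating the derivative of $\lambda^ke^{(1-\lambda)g}f(z,\lambda w)$ with respect to $\lambda$ shows that $G_-$ is a two-sided inverse of $\theta+k-g$.

(iii) Choose $\chi\in C^\infty(\R)$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For $f\in\Sc$ set
$$G_+f(z,w)=-\chi(h)\int_1^\infty\lambda^{k-1}f(z,\lambda w)\,d\lambda.$$
For all $M,M'$, any given derivative of $f_i$ is bounded by $c_i\eps_i^{NM}(1+|h|)^{-M'}$, with $\sum c_i<\infty$. If $h(z,w)\ge1$ and $\lambda\ge1$, then by \eqref{wconic} its modulus at $(z,\lambda w)$ is at most $c_i\eps_i(z,w)^M\lambda^{NM-M'}$. Taking $M'$ large gives $G_+f\in\Sc$.

The operator $G_+$ also preserves $\Sc_+$. This follows from the same estimate and the formula
$$e^gG_+f=-\chi(h)\int_1^\infty\lambda^{k-1}e^{(1-\lambda)g}\,\bigl(\psi(h)e^gf\bigr)(z,\lambda w)\,d\lambda,$$
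in which $|e^{(1-\lambda)g}|\le1$ wherever $\chi(h)\ne0$. Finally, $(\theta+k)G_+f$ and $G_+(\theta+k)f$ both agree with $f$ on $\{h>2\}$. Hence $G_+$ inverts $\theta+k$ on $\Sc/\Sc_+$.
\end{proof}

\subsection{Laplace isomorphisms}

For every $\tau$, \eqref{pull} gives a morphism $p_1^{-1}\OO^T_{E_{\RP}}\to\K$. By Corollary \ref{acyclic}, $Rp_{2*}\RG_P\K\simeq p_{2*}\Gamma_P\K$. Lemmas \ref{exp} and \ref{kernel} then define the \emph{Laplace morphism} on $E^*_{\tau,\RP}$:
\begin{equation}\label{morphism}
(\OO^T_{E_{\RP}})^\wedge[n]\longrightarrow p_{2*}\Gamma_P\K[n]\xrightarrow[\ \sim\ ]{e^{-g}}p_{2*}\LL[n]\simeq\OO^T_{E^*_{\RP}}.
\end{equation}

\begin{teo}\label{laplace}
Let $\tau$ be $u$ or a tame structure, for instance any o-minimal structure. The Laplace transform induces isomorphisms
\begin{align*}
(\OO^T_{E_{\RP}})^\wedge[n]&\simeq\OO^T_{E^*_{\RP}}&&\text{on }E^*_{\tau,\RP},\\
(\EO^T_E)^\curlywedge[n]&\simeq\EO^T_{E^*}&&\text{on }(E^*\times\R)_\tau,
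\end{align*}
in the derived categories of sheaves of $D(E)$-modules. They are natural in $T$. In particular they hold in the tempered and in the Whitney case.
\end{teo}

\begin{proof}
(i) By Proposition \ref{pullback}, $p_1^{-1}\OO^T_{E_{\RP}}\simeq\K$. Hence the first arrow of \eqref{morphism} is an isomorphism.

(ii) Let $\sigma(z,w,t)=(z,w,t-h)$. This is a polynomial automorphism of Jacobian $1$, and $q_1$ is $\sigma$ followed by a projection. Proposition \ref{pullback} gives $q_1^{-1}\EO^T_E\simeq\sigma^{-1}\widetilde\K$.

The function $e^{h-g}$ has modulus $1$, and its derivatives have polynomial growth. The change of variables $\sigma$, followed by multiplication by $e^{h-g}$, therefore defines an isomorphism $\sigma^{-1}\F\simeq\F$ (compare \cite[\S4]{Du19}). It commutes with $z_j$ and $\partial_t$. It turns a constant vector field $\xi$ on $E\times E^*$ into
$$\xi^\sharp=\xi+\xi(g)+\xi(h)(\partial_t-1).$$
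So $\sigma^{-1}\widetilde\K$ is the Koszul complex of $\partial_t-1$ and the operators $\xi^\sharp$, for $\xi$ in the list $(\dbar_z,\partial_w,\dbar_w)$. On the other hand, $\widetilde\LL$ is the Koszul complex of $\partial_t-1$ and the operators $\xi+\xi(g)$.

Let $\mathbf D$ be the complex Weyl algebra of the real vector space $E\times E^*\times\R$. The two lists generate the same left ideal $\mathbf J$ of $\mathbf D$. Each list is the image of linearly independent constant vector fields under an automorphism of $\mathbf D$, so its Koszul complex is a free resolution of $\mathbf D/\mathbf J$. Right multiplication by $(z_j,\partial_{z_j}^\sharp)$, respectively by $(z_j,\partial_{z_j}+w_j)$, makes it a resolution by $(\mathbf D,D(E))$-bimodules. The two right actions on $\mathbf D/\mathbf J$ coincide, because $\partial_t-1\in\mathbf J$. We obtain $D(E)$-linear isomorphisms
$$q_1^{-1}\EO^T_E\simeq R\mathcal{H}om_{\mathbf D}(\mathbf D/\mathbf J,\F)\simeq\widetilde\LL.$$
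Corollary \ref{acyclic} and Lemma \ref{kernel} now give $(\EO^T_E)^\curlywedge[n]\simeq q_{2*}\widetilde\LL[n]\simeq\EO^T_{E^*}$. Every map used is natural in $T$.
\end{proof}

The theorem can be made explicit without sheafification. For a convex scale $V=(I,\delta)$ on $E^*\times\R$, define a scale $\widehat V=(I,\widehat\delta)$ on $E\times\R$ by
$$\widehat\delta_i(z,t)=\min\bigl(\kappa(z),\ \sup_w\delta_i(w,t+h(z,w))\bigr).$$

\begin{cor}
(i) If $V$ is convex, then $\EO^T_{E^*}(V)\simeq\EO^T_E(\widehat V)[n]$, and for every $k$
$$H^kK(\Sc(\widehat V);\dbar_z,\partial_t+1)\simeq H^{k+n}K(\Sc(V);\dbar_w,\partial_t+1).$$
(ii) Let $U$ be any scale on $E^*\times\R$. Let $V\to U$ be surjective with $V$ convex, as in Lemma \ref{cyl}, and let $V_\bullet$ be its \v Cech nerve. Then
$$\EO^T_{E^*}(U)\simeq\mathrm{Tot}\,\EO^T_E(\widehat{V_\bullet})[n].$$
\end{cor}

\begin{proof}
The scale $W=\min(\kappa(z),\delta_i(w,t+h))$ satisfies $\sigma^{-1}W\simeq q_2^{-1}V$. It is quasi-concave in $w$, and partial suprema preserve this property. Applying Lemma \ref{poincare} $2n$ times gives $\EO^T_E(\widehat V)\simeq\widetilde\K(W)$. By the preceding proof,
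$$\widetilde\K(W)\simeq\widetilde\LL(q_2^{-1}V)\simeq\EO^T_{E^*}(V)[-n].$$
Together with the Yoneda argument of Example \ref{cases} (ii), this proves (i). These quasi-isomorphisms come from chain maps natural in $V$, and fiber powers of $V$ over $U$ are convex. So (ii) follows from Proposition \ref{cech}.
\end{proof}

For example, let $V$ be the open set $\{t<-\varphi(w)\}$, where $\varphi$ is any convex function on a convex open subset of $E^*$. Then $|\widehat V|=\{t<\varphi^*(-z)\}$, where $\varphi^*$ is the Legendre transform. Thus (i) is a statement of the classical Paley-Wiener type, with estimates uniform in families.

In the polynomially bounded case the theorem can be stated with the classical Fourier-Sato transform. A sheaf is $\st$-constructible if it is locally constant of finite rank on the pieces of a finite definable partition. As in \cite{KS97}, one obtains $F\Wt\OO_E$ by resolving $F$ by finite sums of sheaves $\CC_\Omega$ and replacing $\CC_\Omega$ with $K(\Sc(\Omega);\dbar_z)$.

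\begin{cor}\label{constructible}
Let $\st$ be o-minimal and polynomially bounded. Let $F$ be a bounded conic $\st$-constructible complex on $E$. Then
$$
\Rh(F,\OO^t_E)\simeq\Rh(F^\wedge[n],\OO^t_{E^*}),\qquad
H^k(F\Wt\OO_E)\simeq H^k(F^\wedge[n]\Wt\OO_{E^*}).
$$
\end{cor}

\begin{proof}
We work on the non-conic sites, which are the usual o-minimal sites by Remark \ref{polbd}. Verdier duality for $p_1$ (see \cite{EP20}) states that $\Rh(Rp_{1!}H[2n],\cdot)\simeq\Rh(H,p_1^{-1}(\cdot))$ for constructible $H$. Put $G=F^\wedge$. Then $F\simeq Rp_{1!}(p_2^{-1}G)_P[2n]$, by \cite[Theorem 3.7.9]{KS90}. Using Proposition \ref{pullback} and Lemma \ref{kernel}, we obtain
$$\Rh(F,\OO^T_E)\simeq\Rh(G,p_{2*}\Gamma_P\K)\xrightarrow{e^{-g}}\Rh(G[n],\OO^T_{E^*}).$$
By Lemma \ref{exp}, the arrow is an isomorphism when $G=\CC_\Omega$ for a definable open cone $\Omega$. These sheaves generate the triangulated category of conic $\st$-constructible complexes, as one sees by triangulating the sphere. It remains to take the two choices of $T$ in Example \ref{cases}.
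\end{proof}

\begin{oss}
For $\st=\R_{an}$, Corollary \ref{constructible} gives the two isomorphisms of \cite{KS97}. The adjunction used in its proof identifies the sheaf $\OO^{t\wedge}_{E_{\RP}}$ of \cite{Pr11} with the restriction of $p_{2*}\Gamma_P\K$ to cones. So the tempered case of Theorem \ref{laplace} specializes to the tempered isomorphism of \cite{Pr11} and, up to sign conventions, to \cite[Theorem 6.3]{KS16}.
\end{oss}

We finally show that the hypothesis on $\st$ in Theorem \ref{laplace} is necessary.

\begin{teo}\label{converse}
Let $\st$ be an expansion of the real field which is not tame, and let $E=\CC$. There is a definable open cone $\Omega\subset E^*$ such that the map
$$H^1(\Omega;\OO^{t\wedge}_{E_{\RP}})\to H^0(\Omega;\OO^t_{E^*_{\RP}})$$
induced by \eqref{morphism} on the site $E^*_{\st,\RP}$ is not surjective.
\end{teo}

\begin{proof}
(i) Let $A\subset\R$ be a definable open set with infinitely many components. Set
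$$\Omega=\{w\,;\ \mathrm{Re}\,w>0,\ \mathrm{Im}\,w/\mathrm{Re}\,w\in A\}.$$
Let $\Omega_1,\Omega_2,\dots$ be the components of $\Omega$, and choose $w_k\in\Omega_k$. Define $s(z,w)=1/(kz)$ for $w\in\Omega_k$. This function defines a tempered distribution on $(E\times\Omega)\cap Q$, and it is a $0$-cocycle of $\K$ there. Let $\partial s\in H^1(E\times\Omega;\RG_P\K)$ be its image under the connecting map.

Put $F=p_1^{-1}\OO^t_{E_{\RP}}$. By \eqref{morphism}, it suffices to show that $\partial s$ does not come from $H^1(E\times\Omega;\RG_PF)$. Suppose that it does.

(ii) Fix a nonprincipal ultrafilter $\mathcal U$ on the positive integers. Let $\pi$ be the set of objects $\eps$ of $(E\times E^*)_{\st,\RP}$ such that $\{k\,;\ \eps(0,w_k)>0\}\in\mathcal U$. It is a filter. Since coverings are finite, it contains a member of every covering of any of its elements. Hence the stalk $G_\pi=\varinjlim_{W\in\pi}G(W)$ is an exact functor on sheaves, and it is unchanged by sheafification.

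A simple conic scale on $E$ which is positive at $0$ is equivalent to $\kappa$. So \eqref{inverse} gives $F_\pi=K(\Sc'(\CC);\dbar)$, and $H^1(F_\pi)=0$ by step (i) of the proof of Lemma \ref{kernel}. It follows that the connecting map
$$\varinjlim_{W\in\pi}\Gamma(W\cap Q;H^0F)\to H^1(\RG_PF)_\pi$$
is onto. Compare the long exact sequences for $F$ and $\K$ at $\pi$. We find $W\in\pi$, a section $f\in\Gamma(W\cap Q;H^0F)$ and a section $\phi\in\Gamma(W;H^0\K)$ such that $s-\phi$ is the image of $f$ on $W\cap Q$.

(iii) The distribution $\phi$ is a holomorphic function on $|W|$. By conicity, $|W|$ contains $E\times\{w_k\}$ for infinitely many $k$. By \eqref{inverse}, there is a finite covering $W_1,\dots,W_r$ of $W\cap Q$ such that on each $|W_a|$ the function $s-\phi$ is the pull-back of a single holomorphic function of $z$.

Two of the points $(-1,w_k)\in|W|\cap Q$, say those with indices $k\ne l$, lie in the same $|W_a|$. Therefore
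$$\frac1{kz}-\phi(z,w_k)=\frac1{lz}-\phi(z,w_l)\quad\text{for $z$ near $-1$}.$$
The functions $\phi(\cdot,w_k)$ and $\phi(\cdot,w_l)$ are entire, so this identity extends to $\CC\setminus\{0\}$. Comparing residues at $0$ gives a contradiction.
\end{proof}

\begin{oss}
One may take for $\st$ the structure in which every set is definable. So the Laplace isomorphism over arbitrary scales fails with finite coverings, although it holds with the countable uniform coverings of $E^*_{u,\RP}$.
\end{oss}

\begin{thebibliography}{DM96}
\addcontentsline{toc}{section}{References}

\bibitem[AG08]{AG08} A. Aizenbud, D. Gourevitch; Schwartz functions on Nash manifolds; Int. Math. Res. Not. (2008), arXiv:0704.2891.

\bibitem[Be01]{Be01} O. Berni; Laplace transform of temperate holomorphic functions; Compositio Math. {\bf 129}, pp. 183--201 (2001).

\bibitem[DA14]{DA14} A. D'Agnolo; On the Laplace transform for tempered holomorphic functions; Int. Math. Res. Not., no. 16, pp. 4587--4623 (2014).

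\bibitem[DK16]{DK16} A. D'Agnolo, M. Kashiwara; Riemann-Hilbert correspondence for holonomic D-modules; Publ. Math. IH\'ES {\bf 123}, pp. 69--197 (2016).

\bibitem[DM96]{DM96} L. van den Dries, C. Miller; Geometric categories and o-minimal structures; Duke Math. J. {\bf 84}, pp. 497--540 (1996).

\bibitem[Du19]{Du19} C. Dubussy; Enhanced Laplace transform and holomorphic Paley-Wiener-type theorems; Rend. Sem. Mat. Univ. Padova {\bf 142}, pp. 181--209 (2019).

\bibitem[EP20]{EP20} M. Edmundo, L. Prelli; The six Grothendieck operations on o-minimal sheaves; Math. Z. {\bf 294} (2020).

\bibitem[GS16]{GS16} S. Guillermou, P. Schapira; Construction of sheaves on the subanalytic site; Ast\'erisque {\bf 383} (2016), arXiv:1212.4326.

\bibitem[H\"o67]{Ho67} L. H\"ormander; Generators for some rings of analytic functions; Bull. Amer. Math. Soc. {\bf 73}, pp. 943--949 (1967).

\bibitem[H\"o83]{Ho83} L. H\"ormander; The analysis of linear partial differential operators I; Grundlehren der Math. {\bf 256}, Springer (1983).

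\bibitem[KS90]{KS90} M. Kashiwara, P. Schapira; Sheaves on manifolds; Grundlehren der Math. {\bf 292}, Springer (1990).

\bibitem[KS97]{KS97} M. Kashiwara, P. Schapira; Integral transforms with exponential kernels and Laplace transform; J. Amer. Math. Soc. {\bf 10}, pp. 939--972 (1997).

\bibitem[KS16]{KS16} M. Kashiwara, P. Schapira; Irregular holonomic kernels and Laplace transform; Selecta Math. {\bf 22}, pp. 55--109 (2016), arXiv:1402.3642.

\bibitem[MS99]{MS99} C. Miller, P. Speissegger; Expansions of the real line by open sets: o-minimality and open cores; Fund. Math. {\bf 162}, pp. 193--208 (1999).

\bibitem[Ou21]{Ou21} M. Oudrane; Regular projections and regular covers in o-minimal structures; arXiv:2110.06391.

\bibitem[Pa16]{Pa16} A. Parusi\'nski; Regular covers for open relatively compact subanalytic sets; arXiv:1405.1845.

\bibitem[Pr11]{Pr11} L. Prelli; Conic sheaves on subanalytic sites and Laplace transform; Rend. Sem. Mat. Univ. Padova {\bf 125} (2011), arXiv:math/0505505.

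\bibitem[Sh20]{Sh20} A. Shaviv; Tempered distributions and Schwartz functions on definable manifolds; J. Funct. Anal. {\bf 278} (2020), arXiv:1802.01094.

\bibitem[Ta08]{Ta08} D. Tamarkin; Microlocal condition for non-displaceability; arXiv:0809.1584.

\bibitem[Wi05]{Wi05} A. J. Wilkie; Covering definable open sets by open cells; in O-minimal Structures, Proceedings of the RAAG Summer School Lisbon 2003, Cuvillier Verlag (2005).

\end{thebibliography}
\end{document}
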